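\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=26mm,vmargin=28mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=\textup{(\alph*)}}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Sym{\mathfrak S}
\newcommand\bI{\mathbf I}
\newcommand\bP{\mathbf P}
\newcommand\mull{\mathbf m}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\hd{hd}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\im{im}
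\DeclareMathOperator\tr{tr}

\title[Projective-injective modules of $q$-Schur algebras]
{The De Visscher--Donkin problem and the projective-injective modules of $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G43, 20C08, 20G42}
\keywords{Schur algebras, Hecke algebras, projective-injective modules,
tilting modules, Weyl modules}

\begin{document}

\begin{abstract}
De Visscher and Donkin asked which polynomial modules of a classical or
quantum general linear group of degree $n$ are both projective and injective,
and they found the answer for $n\le3$. We classify these modules for all $n$,
in every characteristic and for every value of the quantum parameter. The main
step shows that an
indecomposable projective-injective module either comes from a projective
module of the Hecke algebra or is injective over the Frobenius kernel. As an
application we determine, for $n\ge3$, the degrees in which James' theorem on
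the socles of Weyl modules remains true.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

In~\cite{DVD}, De Visscher and Donkin posed the problem of classifying the
modules of the $q$-Schur algebra $S(n,r)$ that are both projective and
injective. For $n\ge r$ the answer is classical: the injective hull
$I(\lambda)$ of the simple module $L(\lambda)$ is projective exactly when the
partition $\lambda$ is $e$-restricted, where $e$ is the quantum
characteristic. For $n<r$ there are many more examples. De Visscher and Donkin
built such examples from Frobenius twists, conjectured a classification, and
proved it for $n=2$ and $n=3$. Donkin and Geranios~\cite{DG} later
characterised, in terms of an index of divisibility, the modules $I(\lambda)$
that are injective over the first Frobenius kernel. To our knowledge the
classification has remained open for $n\ge4$. The difficulty is to show that no
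examples have been missed, and this is what we do here.

Hu and Mathas~\cite{HM} explain the
case $n\ge r$, together with James' theorem~\cite{James} that the socle of a
Weyl module is restricted, by regarding the Hecke algebra and tensor space as a
\textit{Schur pair}: a self-injective algebra with a faithful module. The
projective-injective modules of the Schur algebra then correspond to the
projective summands of tensor space. If $n<r$ then tensor space is not
faithful and this correspondence breaks down. However, the trace form of the
Hecke algebra still gives a canonical map from $I(\lambda)$ to the projective
cover $P(\lambda)$, and this map is invertible precisely when the
corresponding summand of tensor space is projective.

We first construct this map for an arbitrary module of a symmetric algebra. We
then calculate its effect on the Jordan blocks of one Chevalley generator of
the Schur algebra. The blocks of non-maximal size are displaced in one
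direction in the injective modules and in the opposite direction in the
projective modules, which is a strong constraint on a module of both kinds.
This leads to the following results.
\begin{itemize}
\item If $I(\lambda)$ is projective then either $\lambda$ is $e$-restricted or
$I(\lambda)$ is injective over the Frobenius kernel
(Theorem~\ref{T:Dichotomy} and Corollary~\ref{C:Dichotomy}).
\item For all $n$, $r$ and $q$, and in every characteristic, a single explicit
inequality decides whether $I(\lambda)$ is projective. When it is, we give its
highest weight as a tilting module (Theorem~\ref{T:Main}).
\item For $n\ge3$, the Weyl modules of $S(n,r)$ all have $e$-restricted socles
if and only if $S(n,r)$ has a faithful projective-injective module, and this
happens if and only if $r\le n(e-1)$ (Theorem~\ref{T:Socles}).
\end{itemize}
The classification is stated and proved independently of the conjectural list
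in~\cite{DVD}, and we do not translate between the two parametrisations. The
classical Schur algebras are included as the case $q=1$.

\section{Schur pairs and the norm map}\label{S:Pairs}

This section works in a setting like that of Schur pairs~\cite[\S2]{HM},
but the module need not be faithful. The outcome is a test for a
projective-injective module of an endomorphism algebra to come from a
projective module of the underlying algebra.

Fix an algebraically closed field $K$ of characteristic $p\ge0$. Nothing is
lost by this choice because $q$-Schur algebras are split over every field. Let
$H$ be a finite dimensional symmetric $K$-algebra with non-degenerate trace
form $\tr$, let $M$ be a finite dimensional right $H$-module and set
$S=\End_H(M)$. If $M$ is faithful then $(H,M)$ is a \textbf{Schur pair}, but we
do not assume this. The dual space $S^*=\Hom_K(S,K)$ is an $(S,S)$-bimodule,
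with $(s'cs'')(s)=c(s''ss')$. If $f\in S$ is a primitive idempotent then $Sf$
and $S^*f$ are the projective cover and the injective hull of the same simple
left $S$-module. The $H$-module $fM$ is the associated \textbf{Young module}.

\begin{Lemma}\label{L:Pairing}
The pairing $\langle m\otimes g,s\rangle=\tr\bigl(g(sm)\bigr)$ induces an
isomorphism of $(S,S)$-bimodules $M\otimes_H\Hom_H(M,H)\cong S^*$.
\end{Lemma}

\begin{proof}
As $\tr$ is a non-degenerate trace form, $g\mapsto\tr\circ\,g$ is an
isomorphism $\Hom_H(M,H)\cong M^*$ of $(H,S)$-bimodules. By adjunction,
$(M\otimes_HM^*)^*\cong\Hom_H(M,M)$, so the pairing is perfect. It respects the
two actions because
$\langle s'm\otimes gs'',s\rangle=\langle m\otimes g,s''ss'\rangle$.
\end{proof}

We identify these two bimodules from now on.

\begin{Definition}
The \textbf{norm map} is the bimodule homomorphism $\theta\colon S^*\to S$ given
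by $\theta(m\otimes g)(m')=m\,g(m')$. For an idempotent $f\in S$ let
$\theta_f\colon S^*f\to Sf$ be its restriction.
\end{Definition}

This is a form of Higman's relative trace. Closely related maps appear in the
work of Fang and Koenig on dominant dimension~\cite{FK,Fang}.

\begin{Proposition}\label{P:Norm}
Suppose that $f\in S$ is an idempotent. Then $\theta_f$ is an isomorphism if and
only if $fM$ is a projective $H$-module.
\end{Proposition}

\begin{proof}
The map $\theta_f$ is the natural map $M\otimes_H\Hom_H(fM,H)\to\Hom_H(fM,M)$,
which is bijective when $fM$ is projective. Conversely, every element of
$\im\theta$ factors through a free $H$-module. If $\theta_f$ is surjective then
$f\in\im\theta$, so the identity map of $fM$ factors through a free module.
\end{proof}

\begin{Corollary}\label{C:Test}
Suppose that $f\in S$ is a primitive idempotent with $S^*f\cong Sf$. Let $\Phi$
be an additive functor from $S$-modules to vector spaces such that
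$\Phi(S^*f)\ne0$ and $\Phi(\theta_f)$ is injective. Then $fM$ is projective.
\end{Corollary}

\begin{proof}
Compose $\theta_f$ with an isomorphism $Sf\to S^*f$ to get an endomorphism $g$
of $S^*f$. Then $\Phi(g)$ is an injective endomorphism of a non-zero space, so
$g$ is not nilpotent. As $S^*f$ is indecomposable, $g$ is invertible by
Fitting's lemma. Now apply Proposition~\ref{P:Norm}.
\end{proof}

\section{Hecke algebras and $q$-Schur algebras}\label{S:Schur}

To use Corollary~\ref{C:Test} we need to know the norm map of the $q$-Schur
algebra explicitly. This section fixes notation, recalls what is known about
restricted partitions and then computes the norm map on a basis.

Fix $q\in K^\times$ and set $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1][2]\dots[k]$.
The \textbf{quantum characteristic} $e$ is the least $k>0$ with $[k]=0$. If there
is no such integer then the algebras below are semisimple, so we assume that
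$e$ is finite. Then $e\ge2$, $q^e=1$ and $[k+e]=[k]$. If $q=1$ then $e=p$.

Fix $n\ge2$ and let $\eps_1,\dots,\eps_n$ be the standard basis of $\Z^n$. Let
$\Lambda(n,r)$ be the set of $\alpha\in\N^n$ with sum~$r$, let $\Lambda^+(n,r)$
be the subset of partitions, and put $\Lambda^+(n)=\bigcup_r\Lambda^+(n,r)$. We
write $\trianglelefteq$ for the dominance order. A partition $\lambda$ is
\textbf{$N$-restricted} if $\lambda_i-\lambda_{i+1}<N$ for all $i\ge1$. For
$\lambda\in\Lambda^+(n)$ this includes the condition $\lambda_n<N$.

Let $H$ be the Iwahori--Hecke algebra of $\Sym_r$, with basis $\{T_w\}$ and
quadratic relations $(T_s-q)(T_s+1)=0$. It is a symmetric algebra, with
$\tr(T_uT_w)=q^{\ell(w)}\delta_{uw,1}$. For $\alpha\in\Lambda(n,r)$ set
$m_\alpha=\sum_{w\in\Sym_\alpha}T_w$ and $M^\alpha=m_\alpha H$.

\begin{Definition}[Dipper and James~\cite{DJ:Schur}]
The \textbf{$q$-Schur algebra} is $S=S(n,r)=\End_H(M)$, where
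$M=\bigoplus_{\alpha\in\Lambda(n,r)}M^\alpha$.
\end{Definition}

We take the following facts from \cite{DD,Donkin:Standard,Donkin:book}. The left
$S(n,r)$-modules are the polynomial modules of degree $r$ for the
Dipper--Donkin quantum group $G=G(n)$, which is $\mathrm{GL}_n$ when $q=1$. A
$G$-module is polynomial if and only if its weights lie in $\N^n$, and
$M\cong V^{\otimes r}$, where $V$ is the natural module. For each dominant
$\lambda\in\Z^n$ there is a simple module $L(\lambda)$, a Weyl module
$\Delta(\lambda)$ and an indecomposable tilting module $T(\lambda)$, all with
highest weight $\lambda$. The module $V$ is tilting, as is any tensor product of
tilting modules. The algebra $S$ is quasi-hereditary with weight poset
$\Lambda^+(n,r)$, and it has a duality that fixes the simple modules and the
tilting modules.

For $\lambda\in\Lambda^+(n,r)$ choose a primitive idempotent $f_\lambda\in S$ with
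$f_\lambda L(\lambda)\ne0$ and set
\[
 P(\lambda)=Sf_\lambda,\qquad I(\lambda)=S^*f_\lambda\qquad\text{and}\qquad
 Y^\lambda=f_\lambda M.
\]
Unless another algebra or group is named, the words projective and injective
refer to $S$-modules.

\begin{Lemma}\label{L:SelfDual}
Suppose that $\lambda\in\Lambda^+(n)$. Then the following are equivalent:
\begin{enumerate}
\item $I(\lambda)$ is projective,
\item $I(\lambda)\cong P(\lambda)$,
\item $\hd I(\lambda)\cong L(\lambda)$.
\end{enumerate}
When they hold, $I(\lambda)\cong T(\mu)$ for some $\mu\in\Lambda^+(n)$.
\end{Lemma}

\begin{proof}
A projective-injective module is tilting, and hence self-dual. The dual of
$I(\lambda)$ is $P(\lambda)$, so (a) implies (b) and the last claim. Clearly (b)
implies (c). If (c) holds then $I(\lambda)$ is a quotient of $P(\lambda)$, and
these modules have the same dimension, so (a) follows.
\end{proof}

Let $\mull_e$ be the \textbf{Mullineux involution} on the set of $e$-restricted
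partitions and let $\lambda'$ be the conjugate of~$\lambda$.

\begin{Proposition}[{\cite[\S4.3--4.4]{Donkin:book}, \cite[\S\S2, 4, 5]{HM}}]
\label{P:Restricted}
Suppose that $\lambda\in\Lambda^+(n,r)$. Then $Y^\lambda$ is a projective
$H$-module if and only if $\lambda$ is $e$-restricted. In this case
$\mull_e(\lambda)'\in\Lambda^+(n,r)$ and
$I(\lambda)\cong P(\lambda)\cong T\bigl(\mull_e(\lambda)'\bigr)$.
\end{Proposition}

\begin{proof}
If $n\ge r$ then $(H,M)$ is a Schur pair and this is the cited result. If $n<r$
then $S(n,r)=\epsilon S(r,r)\epsilon$, where $\epsilon$ is the projection onto
the summands $M^\alpha$ with $\alpha\in\Lambda(n,r)$. The idempotent $f_\lambda$,
and hence $Y^\lambda$, serves for both algebras. Multiplication by $\epsilon$
takes the modules $P(\lambda)$ and $I(\lambda)$ of $S(r,r)$ to those of $S(n,r)$.
It does not kill the highest weight $\mull_e(\lambda)'$, because this partition
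dominates $\lambda$ and so has at most $n$ parts.
\end{proof}

Let $1_\alpha\in S$ be the projection onto $M^\alpha$. The \textbf{character} of
a left $S$-module $X$ is the symmetric polynomial
$\ch X=\sum_\alpha(\dim1_\alpha X)t^\alpha$ in $t_1,\dots,t_n$. For a right module
$X$ we use $X1_\alpha$ instead. The simple right modules are the linear duals of
the $L(\lambda)$, so
\begin{equation}\label{E:Mult}
 \ch X=\sum_\lambda(\dim Xf_\lambda)\ch L(\lambda)
 \qquad\text{for every right $S$-module $X$.}
\end{equation}
Call a symmetric power series \textbf{effective} if each homogeneous component is
a non-negative integral combination of the $\ch L(\lambda)$. Taking tensor
products shows that a product of effective series is effective.

Let $\bar G=\mathrm{GL}_n(K)$. We use bars to distinguish its modules, as in
$\bar L(\tau)$, $\bar I(\tau)$ and $\bar T(\tau)$. There is a \textbf{Frobenius
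morphism} $F\colon G\to\bar G$, and the pull-back $Y^F$ of a $\bar G$-module $Y$
has character $(\ch Y)(t_1^e,\dots,t_n^e)$. Set
\begin{equation}\label{E:eta}
 \eta=\prod_{j=1}^n(1-t_j^e)^{-1}.
\end{equation}
Then $\eta-1$ is effective, because it is the sum of the characters of the
pull-backs of the positive symmetric powers of the natural $\bar G$-module.

The double cosets in $\Sym_\alpha\backslash\Sym_r/\Sym_\beta$ are indexed by the
$n\times n$ matrices $A=(a_{ij})$ over $\N$ with row sums $\alpha$ and column sums
$\beta$. Let $D_A$ be the double coset indexed by $A$, let $d_A$ be its shortest
element and set $T_A=\sum_{w\in D_A}T_w$. The maps
$\xi_A\colon M^\beta\to M^\alpha$ given by $m_\beta h\mapsto T_Ah$ form a basis of
$S$, and transposition $\xi_A\mapsto\xi_{A^t}$ is an anti-automorphism of $S$.
Define a basis $\{c_A\}$ of $S^*$ by $c_A(\xi_{B^t})=\delta_{AB}$. Both $\xi_A$ and
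$c_A$ have left weight $\alpha$ and right weight $\beta$.

Let $E_{ij}$ be a matrix unit. Let $x\in S$ be the sum of the $\xi_B$ for which
$B-E_{12}$ is diagonal, and let $y$ be the transpose of $x$. By
\cite[Lemma~3.2]{BLM} (see also \cite[Chapter~13]{DDPW}),
\begin{align}
 x\xi_A&=\sum_{j:\,a_{2j}>0}q^{a_{1,j+1}+\dots+a_{1n}}\,[a_{1j}+1]\,
          \xi_{A+E_{1j}-E_{2j}},\label{E:xP}\\
 y\xi_A&=\sum_{j:\,a_{1j}>0}q^{a_{21}+\dots+a_{2,j-1}}\,[a_{2j}+1]\,
          \xi_{A-E_{1j}+E_{2j}}.\label{E:yP}
\end{align}
The scalar $(xc_A)(\xi_{B^t})=c_A(\xi_{B^t}x)$ is the coefficient of $\xi_A$ in
$y\xi_B$. Hence \eqref{E:yP} gives
\begin{equation}\label{E:xI}
 xc_A=\sum_{j:\,a_{2j}>0}q^{a_{21}+\dots+a_{2,j-1}}\,[a_{2j}]\,c_{A+E_{1j}-E_{2j}}.
\end{equation}

\begin{Lemma}\label{L:Diagonal}
For every matrix $A$ we have
$\theta(c_A)=q^{-\ell(d_A)}\bigl(\prod_{i,j}[a_{ij}]!\bigr)\xi_A$. In particular,
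$\theta(c_A)\ne0$ if and only if every entry of $A$ is less than $e$.
\end{Lemma}

\begin{proof}
Let $\iota\colon M\to H$ be the projection onto $M^\beta$ followed by inclusion,
and set $u=m_\alpha T_{d_A}\otimes\iota$. Then $\langle u,\xi_B\rangle=0$ unless
$\xi_B$ maps $M^\alpha$ to $M^\beta$. In that case
$\langle u,\xi_B\rangle=\tr(T_BT_{d_A})$, which is $q^{\ell(d_A)}$ if
$d_A^{-1}\in D_B$ and is zero otherwise. Therefore $u=q^{\ell(d_A)}c_A$. On the
other hand, $\theta(u)$ is the map $M^\beta\to M^\alpha$ that sends $m_\beta$ to
$m_\alpha T_{d_A}m_\beta$. This product is $T_A$ times the Poincar\'e polynomial of
the Young subgroup $d_A^{-1}\Sym_\alpha d_A\cap\Sym_\beta\cong\prod_{i,j}\Sym_{a_{ij}}$,
which is $\prod_{i,j}[a_{ij}]!$.
\end{proof}

When $q=1$ the lemma identifies $\im\theta$ with a homogeneous component of the
truncated coordinate ring studied by Doty and Walker~\cite{DW}.

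\section{Strings in projective and injective modules}\label{S:Strings}

We now construct a functor to which Corollary~\ref{C:Test} applies. It records
the Jordan blocks of $x$ of size less than $e$. Discarding the blocks of size $e$
is a familiar device from the theory of fusion rules~\cite{GM}, and Mathieu and
Papadopoulo~\cite{MP} combined it with commuting actions to calculate
characters. What matters for us is the position of the remaining blocks.

A \textbf{graded $x$-module} is a direct sum of finite dimensional $\Z^n$-graded
$K[x]/(x^e)$-modules, where $x$ has degree $\eps_1-\eps_2$. Every such module is a
direct sum of \textbf{strings}. A string of \textbf{length} $m$ has a homogeneous
basis $u,xu,\dots,x^{m-1}u$ with $x^mu=0$, and it is free if and only if $m=e$.
If $x^{m-1}u$ has weight $\beta$ then the \textbf{centre} of the string is
$\beta_1-\beta_2-(m-1)$. This is the average of $\gamma_1-\gamma_2$ over its
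weights $\gamma$.

\begin{Definition}
For a graded $x$-module $X$ set
\[
 \Phi_m(X)=\frac{\ker x\cap x^{m-1}X}{\ker x\cap x^mX},\qquad
 \Phi(X)=\bigoplus_{m=1}^{e-1}\Phi_m(X),\qquad
 \Phi^-(X)=\bigoplus_{m=1}^{e-1}\ \bigoplus_{\beta_1-\beta_2<m-1}\Phi_m(X)_\beta.
\]
\end{Definition}

These are additive functors. If $X$ is a string then $\Phi(X)$ is zero when $X$
is free and is one dimensional otherwise. Moreover, $\Phi^-(X)\ne0$ exactly when
$X$ is not free and has negative centre.

Let $k$ and $k'$ be the operators that act on vectors of weight $\beta$ by
$q^{\beta_2}$ and $q^{\beta_1}$, respectively. Given graded $x$-modules
$X_1,\dots,X_s$, we let $x$ act on $X_1\otimes\dots\otimes X_s$ as
$x_1+\dots+x_s$, where either
\begin{align}
 x_j&=k^{\otimes(j-1)}\otimes x\otimes1^{\otimes(s-j)}\quad\text{for all $j$, or}
       \label{E:RuleI}\\
 x_j&=1^{\otimes(j-1)}\otimes x\otimes(k')^{\otimes(s-j)}\quad\text{for all $j$.}
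       \label{E:RuleP}
\end{align}
Both rules are associative. In both cases $x_ix_j=qx_jx_i$ for $i<j$, so $x^e=0$
by the quantum binomial theorem.

\begin{Lemma}\label{L:Tensor}
Suppose that $X_1,\dots,X_s$ are strings and let $X=X_1\otimes\dots\otimes X_s$.
\begin{enumerate}
\item If some $X_j$ is free then $X$ is free, for either rule.
\item If every $X_j$ is non-free with centre $0$, and $x$ acts by
\eqref{E:RuleI}, then $X$ is a direct sum of free strings and strings with
centre~$0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), filter $X$ by the sum of the first coordinates of the weights in the
factors other than $X_j$. On the subquotients $x$ acts as $x_j$, so they are
free. Hence $X$ is free.

Now consider (b). Shifting the grading of one factor multiplies some of the
$x_j$ by non-zero scalars, and these can be absorbed by rescaling the bases of
the strings. So, up to isomorphism, $X$ changes only by the same shift. Shifts by
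weights $\gamma$ with $\gamma_1=\gamma_2$ preserve centres, and we ignore them.
There is then one string $J_m$ of length $m$ and centre $0$, for $1\le m\le e$.
Set $J_0=0$. We claim that
\[
 J_2\otimes J_m\cong J_{m+1}\oplus J_{m-1},\qquad\text{for }1\le m<e.
\]
Indeed, $x^m$ sends the lowest weight vector of $J_2\otimes J_m$ to a unit
multiple of $[m]$ times the highest weight vector. As $[m]\ne0$, it follows that
$J_{m+1}$ is a summand. A complement has the same weights as $J_{m-1}$. Since
$J_2\otimes J_m$ is an extension of two strings, $\dim\ker x\le2$, so the
complement is zero or a single string. This proves the claim.

By the claim, each $J_m$ is a summand of a tensor power of $J_2$, so the same is
true of $X$. By the claim, part~(a) and induction, every tensor power of $J_2$ is
a direct sum of free strings and strings with centre~$0$.
\end{proof}

It is convenient to treat all degrees together, so set
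\[
 \bI=\bigoplus_{r\ge0}S(n,r)^*\qquad\text{and}\qquad\bP=\bigoplus_{r\ge0}S(n,r),
\]
graded by their left weights. Call an $n\times n$ matrix $A$ over $\N$
\textbf{small} if all of its entries are less than $e$ and
$a_{1j}+a_{2j}\le e-2$ for $1\le j\le n$. For any $n\times n$ matrix $Z$ over $\N$
define
\[
 \bI_Z=\langle c_{A+eZ}\mid A\text{ is small}\rangle_K\qquad\text{and}\qquad
 \bP_Z=\langle\xi_{A+eZ}\mid A\text{ is small}\rangle_K.
\]
Let $z_i$ be the sum of the entries in row $i$ of $Z$.

\begin{Proposition}\label{P:Strings}
The spaces $\bI$ and $\bP$ are graded $x$-modules, and the following hold.
\begin{enumerate}
\item The module $\bI$ is the direct sum of a free module and the submodules
$\bI_Z$ with $z_1=0$. For these $Z$ the map $c_A\mapsto c_{A+eZ}$ is an
isomorphism $\bI_0\to\bI_Z$ up to a shift of grading, and every non-free string
summand of $\bI_Z$ has centre $-ez_2$.
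\item The module $\bP$ is the direct sum of a free module and the submodules
$\bP_Z$ with $z_2=0$. For these $Z$ every non-free string summand of $\bP_Z$ has
centre $ez_1$.
\item The norm map restricts to an isomorphism $\bI_0\to\bP_0$, and
$\theta(\bI_Z)=0$ if $Z\ne0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (c) is immediate from Lemma~\ref{L:Diagonal}. For the other parts write
$\overline b\in\{0,\dots,e-1\}$ for the remainder of an integer $b$ modulo $e$.

Let $U$ have basis $\{u_a\mid a\in\N^n\}$, where $u_a$ has weight $a$ and
$xu_a=[a_2]u_{a+\eps_1-\eps_2}$. Splitting a matrix into its columns,
\eqref{E:xI} says that $\bI\cong U^{\otimes n}$, with $x$ acting by
\eqref{E:RuleI}. Now $xu_a\ne0$ if and only if $\overline{a_2}\ne0$. Hence the
basis of $U$ breaks up into strings, along each of which $a_1+\overline{a_2}$ is
constant, and the string through $u_a$ has length
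$\min(a_1+\overline{a_2}+1,e)$. The matrices all of whose columns lie on non-free
strings are therefore the matrices $A+eZ$ with $A$ small and $z_1=0$. By
Lemma~\ref{L:Tensor}(a), the remaining basis elements span a free submodule.

The coefficients in \eqref{E:xI} depend only on the matrix entries modulo $e$,
and $[a_{2j}]=0$ when $e$ divides $a_{2j}$. So $\bI_Z$ is a submodule and
$c_A\mapsto c_{A+eZ}$ commutes with $x$. This map shifts centres by $-ez_2$.
Finally, $\bI_0$ is a direct sum of tensor products of non-free strings with
centre $0$, so Lemma~\ref{L:Tensor}(b) completes the proof of (a).

Similarly, by \eqref{E:xP}, $\bP\cong(U')^{\otimes n}$ with $x$ acting by
\eqref{E:RuleP}. Here $U'$ has basis $\{u'_a\mid a\in\N^n\}$, with
$xu'_a=[a_1+1]u'_{a+\eps_1-\eps_2}$ if $a_2>0$ and $xu'_a=0$ otherwise. The string
through $u'_a$ has length $\min(\overline{a_1}+a_2+1,e)$, which gives the
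decomposition in (b) exactly as before. If $z_2=0$ then
$\xi_A\mapsto\xi_{A+eZ}$ is an isomorphism $\bP_0\to\bP_Z$ that shifts centres by
$ez_1$. As $\bP_0\cong\bI_0$ by (c), part (b) follows.
\end{proof}

In particular, $x^e=0$ in $S$, so $\Phi$ and $\Phi^-$ are defined on all left
$S$-modules. The right action of $S$ on $S^*$ and on $S$ commutes with $x$ and
preserves left weights. Therefore, in each degree, $\Phi(\bI)$, $\Phi^-(\bI)$ and
$\Phi(\bP)$ are right $S$-modules and $\Phi(\theta)$ is a homomorphism of right
$S$-modules. The next result compares two of these right modules.

\begin{Proposition}\label{P:Bound}
Suppose that $\lambda\in\Lambda^+(n)$. Then $\Phi^-\bigl(P(\lambda)\bigr)=0$ and
\[
 \dim\ker\Phi(\theta_{f_\lambda})\le(n-1)\dim\Phi^-\bigl(I(\lambda)\bigr).
\]
\end{Proposition}

\begin{proof}
The first claim follows from Proposition~\ref{P:Strings}(b). Since $\bP_0$ is a
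direct summand of $\bP$, the same proposition shows that $\Phi(\theta)$ is
injective on $\Phi(\bI_0)$ and that
\[
 \ker\Phi(\theta)=\bigoplus_{z_1=0,\ Z\ne0}\Phi(\bI_Z)
 \qquad\text{and}\qquad
 \Phi^-(\bI)=\bigoplus_{z_1=0,\ z_2>0}\Phi(\bI_Z).
\]
The individual summands need not be right submodules, but each is graded by
right weights, and this is enough to calculate characters. Let $\chi$ be the
character of $\Phi(\bI_0)$ with respect to right weights. It is also the character
of the right module $\im\Phi(\theta)$, so $\chi$ is effective. Adding $eE_{ij}$ to
a matrix adds $e\eps_j$ to its right weight. Summing over the possibilities for
one row of $Z$ therefore contributes the factor $\eta$ of \eqref{E:eta}, and so
\[
 \ch\ker\Phi(\theta)=\chi\,(\eta^{n-1}-1)
 \qquad\text{and}\qquad
 \ch\Phi^-(\bI)=\chi\,(\eta-1)\,\eta^{n-2}.
\]
Consequently,
\[
 (n-1)\ch\Phi^-(\bI)-\ch\ker\Phi(\theta)
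   =\chi\,(\eta-1)\sum_{j=0}^{n-2}\eta^j\,(\eta^{n-2-j}-1).
\]
The right hand side is effective because $\chi$ and $\eta-1$ are effective. By
additivity, $\Phi^-(\bI)f_\lambda=\Phi^-\bigl(I(\lambda)\bigr)$ and
$\bigl(\ker\Phi(\theta)\bigr)f_\lambda=\ker\Phi(\theta_{f_\lambda})$. In view of
\eqref{E:Mult}, taking the coefficient of $\ch L(\lambda)$ gives the inequality.
\end{proof}

We now have what is needed for the theorem on which the classification rests.

\begin{Theorem}\label{T:Dichotomy}
Suppose that $\lambda\in\Lambda^+(n)$ is not $e$-restricted and that $I(\lambda)$
is projective. Then $I(\lambda)\cong T(\mu)$, where $\mu_i-\mu_{i+1}\ge e-1$ for
$1\le i<n$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{L:SelfDual}, $I(\lambda)\cong P(\lambda)\cong T(\mu)$ for some
$\mu$. By Proposition~\ref{P:Bound}, $\Phi^-\bigl(I(\lambda)\bigr)=0$ and hence
$\Phi(\theta_{f_\lambda})$ is injective. The Young module $Y^\lambda$ is not
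projective, by Proposition~\ref{P:Restricted}, so Corollary~\ref{C:Test} forces
$\Phi\bigl(I(\lambda)\bigr)=0$.

Thus $T(\mu)$ is a direct sum of strings of length $e$. Set
$g_{ij}=(t_i^e-t_j^e)/(t_i-t_j)$. Then $g_{12}$ divides $\ch T(\mu)$ and, by
symmetry, so does $g_{ij}$ for all $i<j$. These polynomials are pairwise coprime,
so $\ch T(\mu)=\psi\prod_{i<j}g_{ij}$ for a symmetric polynomial $\psi$. The
lexicographically greatest exponent in $\psi$ is a partition, and comparing
leading monomials shows that it equals $\mu-(e-1)(n-1,\dots,1,0)$.
\end{proof}

\section{Heads of infinitesimally injective modules}\label{S:Frobenius}

Theorem~\ref{T:Dichotomy} allows us to pass to the Frobenius kernel $G_1$ of
$G$. The aim of this section is to find the head of $I(\lambda)$ when this module
is injective over $G_1$. The argument does not assume that the indecomposable
injective $G_1$-modules lift to $G$, so it needs no bound on $p$.

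Let $X_1$ be the set of $e$-restricted partitions in $\Lambda^+(n)$. It is a set
of coset representatives for $e\Z^n$ in $\Z^n$. Each $\lambda\in\Lambda^+(n)$ is
uniquely of the form $\sigma+e\tau$ with $\sigma\in X_1$ and
$\tau\in\Lambda^+(n)$. For $\sigma\in X_1$ define $\hat\sigma\in\Z^n$ by
$\hat\sigma_i=\sigma_{n+1-i}+(e-1)(n+1-2i)$. Then
\begin{equation}\label{E:hat}
 e-1\le\hat\sigma_i-\hat\sigma_{i+1}\le2e-2\quad(1\le i<n)
 \qquad\text{and}\qquad
 \hat\sigma_n=\sigma_1-(n-1)(e-1)\le e-1,
\end{equation}
and $(\sigma,\gamma)\mapsto\hat\sigma+e\gamma$ is a bijection
$X_1\times\Z^n\to\Z^n$. Let $G_1T$ be the Jantzen subgroup of $G$, where $T$ is the
diagonal torus. We use the following standard results, in which all modules are
finite dimensional.

\begin{Theorem}[{\cite[\S3.1--3.3]{Donkin:book} and, for $q=1$,
\cite[II.3, II.9--11]{Jantzen}}]\label{T:Standard}
Suppose that $\sigma\in X_1$ and that $X$ is a $G$-module.
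\begin{enumerate}
\item The modules $L(\sigma)$, for $\sigma\in X_1$, restrict to a complete set of
non-isomorphic simple $G_1$-modules. The functor $Y\mapsto L(\sigma)\otimes Y^F$
from $\bar G$-modules to $G$-modules is exact and fully faithful, and it sends
$\bar L(\tau)$ to $L(\sigma+e\tau)$.
\item The $L(\sigma)$-isotypic component of the $G_1$-socle of $X$ is a
$G$-submodule, isomorphic to $L(\sigma)\otimes Y_\sigma(X)^F$ for a
$\bar G$-module $Y_\sigma(X)$. Dually, the $L(\sigma)$-isotypic component of the
$G_1$-head of $X$ is a quotient $G$-module of the form $L(\sigma)\otimes Y^F$.
\item The injective hull $Q(\sigma)$ of $L(\sigma)$ as a $G_1T$-module has head
and socle $L(\sigma)$, over both $G_1T$ and $G_1$. It is injective over $G_1$ and
has highest weight $\hat\sigma$, with multiplicity one. If $X$ is injective over
$G_1$ then $X\cong\bigoplus_{\sigma\in X_1}Q(\sigma)\otimes Y_\sigma(X)^F$ as
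$G_1T$-modules.
\item If $\mu\in\Z^n$ and $\mu_i-\mu_{i+1}\ge e-1$ for $1\le i<n$, then $T(\mu)$
is injective over $G_1$.
\end{enumerate}
\end{Theorem}

Part (d) holds because $T(\mu)$ is a summand of the tensor product of the
Steinberg module with a tilting module. Together with
Theorem~\ref{T:Dichotomy}, it gives the following.

\begin{Corollary}\label{C:Dichotomy}
Suppose that $I(\lambda)$ is projective. Then $\lambda$ is $e$-restricted or
$I(\lambda)$ is injective over $G_1$.
\end{Corollary}

The next two lemmas are known; compare \cite[II.11]{Jantzen} and \cite{DVD,DG}.
We include their short proofs.

\begin{Lemma}\label{L:Once}
Suppose that $\sigma\in X_1$. Then the $L(\sigma)$-isotypic components of the
$G_1$-socle and of the $G_1$-head of $T(\hat\sigma)$ are both isomorphic to
$L(\sigma)$ as $G$-modules.
\end{Lemma}

\begin{proof}
By \eqref{E:hat} and Theorem~\ref{T:Standard}, as a $G_1T$-module
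$T(\hat\sigma)$ is a direct sum of modules $Q(\rho)\otimes e\gamma$, where
$\rho\in X_1$ and $\gamma$ runs over the weights of
$Y_\rho\bigl(T(\hat\sigma)\bigr)$, with multiplicity. Such a summand has highest
weight $\hat\rho+e\gamma$. Since $\hat\sigma$ has multiplicity one in
$T(\hat\sigma)$, the pair $(\rho,\gamma)=(\sigma,0)$ occurs exactly once. If
$(\sigma,\gamma)$ occurs then $\gamma\trianglelefteq0$. The weights of a
$\bar G$-module are permuted by $\Sym_n$, and $0$ is the only dominant weight with
$\gamma\trianglelefteq0$, so $\gamma=0$. Hence both isotypic components have the
form $L(\sigma)\otimes Y^F$ with $Y$ one dimensional of weight zero.
\end{proof}

\begin{Lemma}\label{L:Socle}
Suppose that $\lambda=\sigma+e\tau$, where $\sigma\in X_1$ and
$\tau\in\Lambda^+(n)$. Then the $G_1$-socle of $I(\lambda)$ is isomorphic to
$L(\sigma)\otimes\bar I(\tau)^F$.
\end{Lemma}

\begin{proof}
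By Theorem~\ref{T:Standard}(a) and (b), for $\rho\in X_1$ there is a natural
isomorphism
\[
 \Hom_{\bar G}\bigl(Y,Y_\rho(I(\lambda))\bigr)\cong
 \Hom_G\bigl(L(\rho)\otimes Y^F,I(\lambda)\bigr).
\]
Taking $Y$ to be simple shows that $Y_\rho(I(\lambda))=0$ for $\rho\ne\sigma$ and
that $Y_\sigma(I(\lambda))$ has socle $\bar L(\tau)$. If $\bar L(\gamma)$ is a
composition factor of $Y_\sigma(I(\lambda))$ then $\sigma_n+e\gamma_n\ge0$, so
$\gamma_n\ge0$. Thus $Y_\sigma(I(\lambda))$ is polynomial. It is an injective
polynomial module because the right hand side above is exact on polynomial
modules~$Y$.
\end{proof}

The \textbf{index of divisibility} $d(\tau)$ is the least integer that occurs as
a coordinate of a weight of $\bar I(\tau)$. The equivalence in the next
proposition is due to Donkin and Geranios~\cite{DG}. We prove it again because
the same argument yields the description of the head.

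\begin{Proposition}\label{P:Head}
Suppose that $\lambda=\sigma+e\tau$, where $\sigma\in X_1$ and
$\tau\in\Lambda^+(n)$. Then $I(\lambda)$ is injective over $G_1$ if and only if
$\hat\sigma_n+e\,d(\tau)\ge0$. In this case,
\[
 \ch I(\lambda)=\ch Q(\sigma)\cdot\ch\bar I(\tau)^F
 \qquad\text{and}\qquad
 \hd I(\lambda)\cong L(\sigma)\otimes\bigl(\hd\bar I(\tau)\bigr)^F.
\]
\end{Proposition}

\begin{proof}
If $I(\lambda)$ is injective over $G_1$ then the character formula follows from
Lemma~\ref{L:Socle} and Theorem~\ref{T:Standard}(c). So $I(\lambda)$ has a weight
with last coordinate $\hat\sigma_n+e\,d(\tau)$, and this integer is non-negative.

Conversely, suppose that $\hat\sigma_n+e\,d(\tau)\ge0$ and set
$X=T(\hat\sigma)\otimes\bar I(\tau)^F$. Every coordinate of every weight of
$T(\hat\sigma)$ is at least $\hat\sigma_n$, so $X$ is polynomial. It is also
injective over $G_1$. By Lemma~\ref{L:Once}, $X$ has a submodule
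$B\cong L(\sigma)\otimes\bar I(\tau)^F$, and by Lemma~\ref{L:Socle} there is an
isomorphism from $B$ onto the $G_1$-socle of $I(\lambda)$. As $X$ is polynomial,
this extends to a $G$-homomorphism $\varphi\colon X\to I(\lambda)$. Let
$Q\subseteq X$ be a $G_1$-injective hull of $B$. Then $\varphi$ is injective on
$Q$, so $\varphi(Q)$ is a $G_1$-summand of $I(\lambda)$ that contains the whole
$G_1$-socle. Hence $\varphi(Q)=I(\lambda)$. In particular, $I(\lambda)$ is
injective over $G_1$ and $\varphi$ is surjective.

As a $G_1$-module, $I(\lambda)$ is now a direct sum of $\dim\bar I(\tau)$ copies of
$Q(\sigma)$, so its $G_1$-head is a direct sum of the same number of copies of
$L(\sigma)$. Via $\varphi$, this head is a quotient $G$-module of the
$L(\sigma)$-isotypic component of the $G_1$-head of $X$, which is
$L(\sigma)\otimes\bar I(\tau)^F$ by Lemma~\ref{L:Once}. The dimensions agree, so
the $G_1$-head of $I(\lambda)$ is isomorphic to $L(\sigma)\otimes\bar I(\tau)^F$.
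Simple $G$-modules are semisimple over $G_1$, so $I(\lambda)$ and its $G_1$-head
have the same $G$-head. Theorem~\ref{T:Standard}(a) finishes the proof.
\end{proof}

\section{Classification of the projective-injective modules}\label{S:Main}

This section solves the problem of De Visscher and Donkin. We first combine the
last two sections to get a recursion and then solve the recursion.

\begin{Proposition}\label{P:Recursion}
Suppose that $\lambda=\sigma+e\tau$, where $\sigma\in X_1$ and
$0\ne\tau\in\Lambda^+(n)$. Then the following are equivalent:
\begin{enumerate}
\item $I(\lambda)$ is projective,
\item $\bar I(\tau)$ is projective and its highest weight $\nu$ satisfies
$\hat\sigma_n+e\nu_n\ge0$.
\end{enumerate}
When they hold, $I(\lambda)\cong T(\hat\sigma+e\nu)$.
\end{Proposition}

\begin{proof}
If $\bar I(\tau)$ is projective then $\bar I(\tau)\cong\bar T(\nu)$, and so
$d(\tau)=\nu_n$. Therefore each of (a) and (b) implies that $I(\lambda)$ is
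injective over $G_1$, by Corollary~\ref{C:Dichotomy} and
Proposition~\ref{P:Head}, respectively. So we may assume this. Then
$\hat\sigma_n+e\,d(\tau)\ge0$ by Proposition~\ref{P:Head}, and
$\hd I(\lambda)\cong L(\lambda)$ if and only if
$\hd\bar I(\tau)\cong\bar L(\tau)$. The equivalence now follows from
Lemma~\ref{L:SelfDual}, applied to $G$ and to $\bar G$. The highest weight of
$I(\lambda)$ is given by the character formula in Proposition~\ref{P:Head}.
\end{proof}

Suppose that $\lambda\in\Lambda^+(n)$ is not $e$-restricted. If $p>0$ let $N$ be the
largest of the integers $e,ep,ep^2,\dots$ for which $\lambda$ is not
$N$-restricted. If $p=0$ let $N=e$. There is a unique expression
\begin{equation}\label{E:Split}
 \lambda=\kappa+N\pi,\qquad\text{where $\kappa,\pi\in\Lambda^+(n)$ and $\kappa$ is
 $N$-restricted.}
\end{equation}
Then $\pi\ne0$, and $\pi$ is $p$-restricted if $p>0$. Set $\nu=\mull_p(\pi)'$ if
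$p>0$, and set $\nu=\pi$ if $p=0$.

\begin{Theorem}[Classification]\label{T:Main}
Suppose that $n\ge2$ and $\lambda\in\Lambda^+(n,r)$.
\begin{enumerate}
\item If $\lambda$ is $e$-restricted then $I(\lambda)$ is a projective
$S(n,r)$-module and $I(\lambda)\cong T\bigl(\mull_e(\lambda)'\bigr)$.
\item If $\lambda$ is not $e$-restricted then, in the notation above,
$I(\lambda)$ is a projective $S(n,r)$-module if and only if
\[
 \kappa_1+N\nu_n\ge(n-1)(N-1).
\]
In this case $I(\lambda)\cong T(\mu)$, where
$\mu_i=\kappa_{n+1-i}+(N-1)(n+1-2i)+N\nu_i$ for $1\le i\le n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) is Proposition~\ref{P:Restricted}. For (b), define $\mu\in\Z^n$ by the
stated formula, so that the inequality says that $\mu_n\ge0$. We argue by
induction on $r$, for all $q$ at once. Write $\lambda=\sigma+e\tau$ with
$\sigma\in X_1$.

First suppose that $N=e$. Then $\kappa=\sigma$, $\pi=\tau$ and
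$\mu=\hat\sigma+e\nu$. The module $\bar I(\tau)$ is projective with highest weight
$\nu$, by Proposition~\ref{P:Restricted} if $p>0$ and by semisimplicity if $p=0$.
So the result follows from Proposition~\ref{P:Recursion}.

Now suppose that $N=e\bar N$ with $\bar N>1$, so that $p>0$. Then $\bar N$ is the
largest power of $p$ for which $\tau$ is not $\bar N$-restricted. Moreover,
$\kappa=\sigma+e\bar\kappa$, where $\tau=\bar\kappa+\bar N\pi$ is the expression
\eqref{E:Split} for $\tau$ and $\bar G$. Let $\bar\mu$ be the weight attached to
$\tau$ by the formula in (b). Since $(e-1)+e(\bar N-1)=N-1$, we have
$\mu=\hat\sigma+e\bar\mu$. By induction, $\bar I(\tau)$ is projective if and only
if $\bar\mu_n\ge0$, and then its highest weight is $\bar\mu$. Hence, by
Proposition~\ref{P:Recursion}, $I(\lambda)$ is projective if and only if
$\bar\mu_n\ge0$ and $\mu_n\ge0$, and then $I(\lambda)\cong T(\mu)$. Finally,
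$\hat\sigma_n\le e-1$ by \eqref{E:hat}, so $\mu_n\ge0$ already implies that
$\bar\mu_n\ge0$.
\end{proof}

In characteristic zero the answer is particularly simple in terms of tilting
modules.

\begin{Corollary}
Suppose that $p=0$ and $\mu\in\Lambda^+(n,r)$. Then $T(\mu)$ is a projective
$S(n,r)$-module if and only if either $\mu=\mull_e(\lambda)'$ for some
$\lambda\in X_1$, or $\mu_i-\mu_{i+1}\ge e-1$ for $1\le i<n$.
\end{Corollary}

\begin{proof}
A projective tilting module is injective, by self-duality. In view of
Proposition~\ref{P:Restricted} and Theorem~\ref{T:Dichotomy}, we only need to show
that the second condition is sufficient. Write $\mu=\hat\sigma+e\tau$, with
$\sigma\in X_1$ and $\tau\in\Z^n$. Then $\tau\in\Lambda^+(n)$ by \eqref{E:hat}. As
$\bar I(\tau)=\bar L(\tau)$, Proposition~\ref{P:Head} shows that
$I(\sigma+e\tau)$ has head $L(\sigma+e\tau)$ and highest weight $\mu$. Now use
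Lemma~\ref{L:SelfDual}.
\end{proof}

\begin{Example}
Let $n=4$, $q=1$ and $p=7$, and take $\lambda=(m,m,m,m)$ with $m\le27$. If $m\le6$
then $\lambda$ is $7$-restricted. Otherwise $N=7$ and $\pi=(j,j,j,j)$ with
$1\le j\le3$. This partition is a $7$-core, so $\nu=\pi$, and the inequality in
Theorem~\ref{T:Main} becomes $m\ge18$. Thus the injective hull of the $m$th power
of the determinant is projective for $0\le m\le6$ and $18\le m\le27$, and it is
not projective for $7\le m\le17$.\hfill$\Diamond$
\end{Example}

\section{Socles of Weyl modules}\label{S:Socles}

For $n\ge r$ the simple submodules of the Weyl modules are labelled by
$e$-restricted partitions \cite{James,HM}, so every Weyl module embeds in a
projective-injective module. We end by finding out how far these two statements
extend when $n<r$.

\begin{Lemma}\label{L:SmallWeight}
Suppose that $r\le n(e-1)$ and that $L$ is a simple quotient of $V^{\otimes r}$.
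Then $L$ has a weight all of whose coordinates are less than $e$.
\end{Lemma}

\begin{proof}
Choose a weight $\beta$ of $L$ with $\sum_i\beta_i^2$ minimal, and suppose that
some coordinate of $\beta$ is at least $e$. As $r\le n(e-1)$, another coordinate is
at most $e-2$. By symmetry we may assume that $\beta_1\ge e$ and $\beta_2\le e-2$.
Let $L'$ be the sum of the weight spaces $1_\gamma L$ with $\gamma_i=\beta_i$ for
$i\ge3$. This is a module for $G(2)$, and it is a quotient of a direct sum of
tensor powers of the natural $G(2)$-module. By the choice of $\beta$, every weight
of the $G(2)$-module $L'$ has one coordinate at least $e$ and the other at most
$e-2$.

We work with $G(2)$ for the rest of the proof. Let $L(\sigma+e\tau)$ be a simple
quotient of $L'$, where $\sigma\in X_1$. It is a quotient, and hence also a
submodule, of a polynomial tilting module $T(\mu)$. If $\tau_1=\tau_2$ then
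$L(\sigma+e\tau)$ is a Weyl module, so it has a weight whose coordinates differ by
at most one. This is impossible, so $\tau_1>\tau_2\ge0$. Hence $\mu_1-\mu_2\ge e$
and $T(\mu)$ is injective over $G_1$. By Theorem~\ref{T:Standard}(c),
$\hat\sigma+e\tau$ is a weight of $T(\mu)$, so $\sigma_1+e\tau_2\ge e-1$. But then
$(\sigma_2+e\tau_1,\sigma_1+e\tau_2)$ is a weight of
$L(\sigma)\otimes\bar L(\tau)^F$ with both coordinates at least $e-1$. This is a
contradiction.
\end{proof}

For $q=1$, the implication from (a) to (c) below goes back to Fang~\cite{Fang}.
The converse shows that his bound is sharp whenever $n\ge3$.

\begin{Theorem}\label{T:Socles}
Suppose that $n\ge3$. Then the following are equivalent:
\begin{enumerate}
\item $r\le n(e-1)$,
\item if $L(\lambda)$ is a submodule of a Weyl module of $S(n,r)$ then $\lambda$ is
$e$-restricted,
\item $S(n,r)$ has a faithful projective-injective module.
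\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that (a) holds and that $L(\lambda)$ is a submodule of a Weyl module.
Weyl modules embed in the self-dual module $V^{\otimes r}$ by~\cite{DJ:Weyl}, so
$L(\lambda)$ is a quotient of $V^{\otimes r}$. By Lemma~\ref{L:SmallWeight}, it
has a weight $\alpha$ with $\alpha_i<e$ for all $i$. Then $P(\lambda)$ is a summand
of $S1_\alpha$, so $Y^\lambda$ is a summand of $M^\alpha$. The $H$-module
$M^\alpha$ is projective because $m_\alpha^2=\bigl(\prod_i[\alpha_i]!\bigr)m_\alpha$
and this scalar is non-zero. So (b) follows from Proposition~\ref{P:Restricted}.

Next suppose that (b) holds. The regular module has a Weyl filtration, so the
simple modules in its socle are labelled by $e$-restricted partitions. Its
injective hull is therefore projective, by Proposition~\ref{P:Restricted}. This
gives (c).

Finally, suppose that (c) holds and that $r>n(e-1)$. The regular module embeds
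in a projective-injective module, and hence so does its summand
$\Delta(r\eps_1)\cong S1_{r\eps_1}$. Therefore $\Delta(r\eps_1)$ has a composition
factor $L(\lambda)$ for which $I(\lambda)$ is projective. The character of
$\Delta(r\eps_1)$ is the component of degree $r$ in
\[
 \prod_{j=1}^n(1-t_j)^{-1}=\eta\prod_{j=1}^n(1+t_j+\dots+t_j^{e-1}).
\]
The product on the right has degree $n(e-1)<r$, and it is an integral combination
of the characters $\ch L(\sigma)$ with $\sigma_1<e$. Also,
$\eta=\sum_{b\ge0}\ch\bar\Delta(b\eps_1)^F$. By Theorem~\ref{T:Standard}(a), it
follows that $\lambda=\sigma+e\tau$, where $\sigma_1\le e-1$ and $\bar L(\tau)$ is a
composition factor of $\bar\Delta(b\eps_1)$ for some $b\ge1$. There is then a
non-zero map $\bar\Delta(b\eps_1)\to\bar I(\tau)$, so $b\eps_1$ is a weight of
$\bar I(\tau)$ and $d(\tau)=0$. As $\tau\ne0$, Corollary~\ref{C:Dichotomy} and
Proposition~\ref{P:Head} give $\sigma_1\ge(n-1)(e-1)$. This is impossible for
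$n\ge3$, so (c) implies (a).
\end{proof}

\end{document}
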